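\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FLC}{\mathcal{FLC}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\FinSat}{\mathrm{FinSat}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\renewcommand{\phi}{\varphi}

\title{The Fluted Fragment with Universal Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that some binary relations of the fluted fragment, with equality and counting, obey a universal first-order sentence $T$, and that the input may impose further universal constraints on them. We determine exactly when satisfiability and finite satisfiability are decidable. Both are undecidable if models of $T$ contain arbitrarily long paths on which, using a fixed number of colours, each element can single out its successor. Otherwise both are decidable. Transitivity falls on the decidable side. Thus the fluted fragment with one transitive relation remains decidable whatever universal axioms are imposed on that relation.
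\end{abstract}

\section{Introduction}

A first-order formula is \emph{fluted} if the arguments of each of its atoms are the most recently quantified variables, listed in the order in which they were quantified. An example, using a counting quantifier, is
\begin{align*}
&\text{Every referee sends some editor at least two reports}\\
&\forall x_1(\mathrm{referee}(x_1)\to\exists x_2(\mathrm{editor}(x_2)\wedge
\exists_{\ge 2}x_3(\mathrm{report}(x_3)\wedge \mathrm{sends}(x_1,x_2,x_3)))).
\end{align*}
The idea goes back to Quine~\cite{Quine}, and the definition now in use is Purdy's~\cite{Purdy}. Satisfiability of fluted sentences is decidable, though not in elementary time~\cite{PHST}, and it remains decidable with equality and counting~\cite{PH21}. The fragment is a many-variable, unguarded extension of modal logic.

Fluted sentences cannot say that a relation is transitive, or a linear order, or an equivalence. Such properties have to be imposed from outside. Pratt-Hartmann and Tendera~\cite{PHT19} proved that the fluted fragment is decidable with one transitive relation and undecidable with three, and that two suffice for undecidability in the presence of equality. They later extended the positive result to equality~\cite{PHT22} and to counting~\cite{PHT23}. The two-variable fragment has been studied in the same way. It is decidable with two equivalence relations but not with three~\cite{KO,KMPT}. With one transitive relation, finite satisfiability was settled in~\cite{PH18}, and satisfiability only recently~\cite{M26b}. Every constraint just mentioned is a universal sentence, and every one has needed its own argument. Which universal constraints can be tolerated? And what is special about a single transitive relation?

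General answers have been sought mainly in modal logic. Some universal frame conditions make modal satisfiability undecidable~\cite{Hem}, even with three variables, while universal Horn conditions on one relation never do~\cite{MOK}. The result closest to ours is due to Michaliszyn and Otop~\cite{MO}: basic modal logic is decidable over every universally defined class of \emph{transitive} frames. It has a precursor in Fine's theorem on transitive subframe logics~\cite{Fine}. On the other hand, no algorithm separates the decidable universal frame conditions from the undecidable ones~\cite{M26a}.

We show that there is an exact structural answer if we ask for decidability that survives the addition of further constraints. Fix a universal sentence $T$ about some distinguished binary relations. The problem is to decide whether $T\wedge\psi\wedge\phi$ is satisfiable, or finitely satisfiable. Here $\phi$ is any fluted sentence with equality and counting, and $\psi$ is any universal sentence in unary and binary predicates, sharing no binary predicates with $\phi$ except the distinguished ones. There is an obvious obstacle. If $\phi$ can define a successor function on long paths, then $\psi$ can describe a computation on pairs of their elements. We call $T$ \emph{tame} if its models contain no such paths, in a sense made precise in Sec.~\ref{sec:prelim}. Our main result is that this is the only obstacle:
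\begin{quote}
\emph{If $T$ is tame, both problems are decidable. Otherwise both are undecidable, already for a fixed $\psi$ and for two-variable $\phi$ without equality or counting} (Theorems~\ref{th:tame} and~\ref{th:wild}).
\end{quote}
Transitivity is tame. Hence the fluted fragment with equality, counting and one transitive relation is decidable under \emph{every} universal constraint on that relation (Theorem~\ref{th:trans}). This contains the decidability results for one transitive relation in~\cite{PHT19,PHT22,PHT23} and those of~\cite{MO}, though not their complexity bounds. We also obtain a dichotomy for two-variable logic with counting (Corollary~\ref{cor:c2}).

The positive half follows from a theorem that does not mention flutedness (Theorem~\ref{th:criterion}). It concerns conjunctions of a universal sentence with sentences $\forall x\exists y\,\delta$. These form a reduction class~\cite{BGG}. We prove that if such a conjunction has a model without long chordless paths of witnesses, then it has a model described by a tree with boundedly many labels. The original model need have no tree-like structure, and there need be no finite model. The main step is a transfinite depth-first search in a space of ultrafilters. The trees are clique decompositions in the sense of~\cite{CE}, and deciding satisfiability through models of bounded width is an established strategy (see~\cite{FLOR}). The work here lies in showing that such models exist. Finitely described infinite models have also been used to decide certain extensions of the universal fragment over ordered domains~\cite{ES}.

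\section{Preliminaries}\label{sec:prelim}

Signatures are finite and relational, and structures are non-empty. We write $[n]$ for $\{1,\dots,n\}$. The \emph{length} of a sequence is its number of terms.

An \emph{$m$-atom} is a formula $p(x_\ell,\dots,x_m)$ whose arguments form a possibly empty suffix of $x_1,\dots,x_m$. Equality counts as a binary predicate for this purpose. The sets $\FLC^{[m]}$, for $m\ge0$, are the smallest such that $\FLC^{[m]}$ contains the $m$-atoms, is closed under Boolean operations, and contains $\exists_{\ge n}x_{m+1}\,\chi$ whenever $\chi\in\FLC^{[m+1]}$ and $n\ge1$. The quantifiers $\exists$ and $\forall$ are abbreviations. An \emph{$\FLC$-sentence} is a member of $\FLC^{[0]}$. We write $\FL^2$ for the sentences that use only $x_1,x_2$, and neither equality nor counting. We often write $x,y$ for $x_1,x_2$.

A \emph{constraint} is a sentence $\forall\bar x\,\theta$, where $\theta$ is quantifier-free and all its predicates are unary or binary. It may use equality and any number of variables. Fix a finite set $\sigma$ of binary predicates, called \emph{distinguished} and included in every signature. For a constraint $T$, the problem $\Sat(T)$ is as follows.
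\begin{quote}
\emph{Given:} an $\FLC$-sentence $\phi$ and a constraint $\psi$, such that every binary predicate, other than equality, occurring both in $\phi$ and in $T\wedge\psi$ is distinguished.

\emph{Question:} does $T\wedge\psi\wedge\phi$ have a model?
\end{quote}
The problem $\FinSat(T)$ asks instead for a finite model. Unary predicates may be shared freely, and $T$ and $\psi$ may use auxiliary binary predicates of their own. Leading existential quantifiers in $\psi$ would add nothing, since they can be simulated by unary predicates that $\phi$ declares non-empty.

The \emph{edge type} of a pair $(a,b)$ in a structure $\fA$ is the set of $r\in\sigma$ such that $\fA\models r[a,b]$. A \emph{$c$-thread} is a sequence $a_1,\dots,a_\ell$ of distinct elements that can be coloured with $c$ colours so that the following holds:
\begin{quote}
for all $j<\ell$ and all $l\ne j+1$, if $a_l$ and $a_{j+1}$ have the same colour, then $(a_j,a_l)$ and $(a_j,a_{j+1})$ have different edge types.
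\end{quote}
Thus $a_j$ can identify its successor, among the elements of the thread, by a colour and an edge type. Initial segments of $c$-threads are $c$-threads. We call $T$ \emph{tame} if, for every $c$, there is a finite bound on the lengths of $c$-threads in models of $T$. Otherwise $T$ is \emph{wild}.

We use two standard results. Every structure has an $\aleph_1$-saturated elementary extension, that is, one realizing all types over countable sets of parameters~\cite{CK}. And the monadic second-order theory of the full $K$-ary tree is decidable, uniformly in $K$~\cite{Rabin}.

\section{The decidability of fluted logic with tame constraints}\label{sec:dec}

The argument has three stages. We first reduce the input to a normal form in which all requests for witnesses are made by single elements. We then show that, in the absence of long paths of witnesses, these requests can be met using a bounded number of ultrafilters. This settles finite satisfiability. Finally, we use the ultrafilters to build tree-like models. The section ends with the application to transitivity.

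\subsection{Normal forms}

A sentence is in \emph{normal form} if it has the shape
\begin{equation}\label{eq:nf}
\Phi\;=\;\forall\bar x\,\theta\;\wedge\;\bigwedge_{i=1}^k\forall x\big(\alpha_i(x)\to\exists_{\ge n_i}y\,\delta_i(x,y)\big),
\end{equation}
where $k,n_i\ge1$, and $\theta,\alpha_i,\delta_i$ are quantifier-free formulas in unary and binary predicates and equality. We put $n=\max_i n_i$ and $K=\sum_i n_i$. We call $\Phi$ \emph{forward} if each $\delta_i$ is a Boolean combination of $x=y$, unary atoms in $y$, and atoms $r(x,y)$ with $r\in\sigma$.

The next lemma uses the familiar method of eliminating fluted variables one at a time (cf.~\cite{PH21,PHT23}). We give a proof because we must leave the domain and the distinguished relations unchanged.

\begin{lemma}\label{lem:nf}
Given an instance $(\phi,\psi)$ of $\Sat(T)$, we can compute finitely many forward normal-form sentences whose models, taken together, have the same $\sigma$-reducts as the models of $T\wedge\psi\wedge\phi$. If the number of variables of $\phi$ is bounded, the computation takes elementary time.
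\end{lemma}
\begin{proof}
The \emph{type} of a $j$-tuple $\bar a$ is the set of $j$-atoms it satisfies. Its \emph{$z$-profile} assigns to each type $\tau$ of $(j+1)$-tuples the number of $b$ such that $\bar ab$ has type $\tau$, truncated at $z$. An \emph{$m$-specification} consists of a signature of arity at most $m$, a threshold $z\ge1$ and, for each $j<m$, a set of permitted pairs (type, $z$-profile). A structure satisfies it if every $j$-tuple, for $0\le j<m$, has a permitted pair. A specification can always be restated with a larger threshold or signature.

Let $\phi$ use at most $m\ge2$ variables. Working outwards, replace each subformula $\exists_{\ge l}x_{j+1}\,\chi$ by an atom $p(x_1,\dots,x_j)$ with $p$ fresh. The definitions of the new predicates, together with the truth of $\phi$, form an $m$-specification.

Call the non-distinguished predicates of arity $m$ \emph{free}, and let $e$ be their number. Suppose that all other predicates have been interpreted. For $\bar a\in A^{m-1}$, the values of the free predicates on the tuples $\bar ab$ affect only the profile of $\bar a$. So they can be chosen independently for each $\bar a$. Choosing them amounts to splitting each set $\{b:\bar ab\text{ has type }\tau\}$, where $\tau$ omits the free predicates, into $2^e$ possibly empty parts. Whether a set can be split into $2^e$ parts with prescribed $z$-truncated sizes depends only on its size truncated at $z'=2^ez$. We may therefore delete the free predicates, and replace the condition on $(m-1)$-tuples by a computable condition on their types and $z'$-profiles.

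If $m\ge3$, no predicate of arity $m$ remains. The $z'$-profile of $a_1\cdots a_{m-1}$ is then determined by that of $a_2\cdots a_{m-1}$. Introduce an $(m-2)$-ary predicate for each such profile, and require it to hold of exactly the tuples with that profile. This is a condition on $(m-2)$-tuples. The condition on $(m-1)$-tuples now just forbids certain types. We express it by requiring the profiles of $(m-2)$-tuples to vanish on those types. The result is an $(m-1)$-specification.

Repeating this, we reach a $2$-specification, say with threshold $z$, all of whose binary predicates are distinguished. No step changes the domain, the distinguished predicates or the unary predicates of $\phi$. No deleted predicate occurs in $T\wedge\psi$.

We produce one sentence for each permitted pair of the empty tuple. That pair fixes the truth values of the proposition letters, which we substitute away. It also gives lower and upper bounds on the number of elements of each type $\pi$. For each permitted pair $(\pi,h)$ of $1$-tuples, take a fresh unary predicate $\alpha$. Require every element to satisfy one of these predicates. Require each element $x$ satisfying $\alpha$ to have type $\pi$ and, for each $\tau$, to have at least $h(\tau)$ elements $y$ with $\tau(x,y)$, and at most $h(\tau)$ if $h(\tau)<z$. Positive lower bounds give forward conjuncts as in~\eqref{eq:nf}; for the empty tuple we use $\forall x\exists_{\ge l}y\,\pi(y)$. Everything else is universal, and is conjoined with $T\wedge\psi$. If there are no positive lower bounds, add $\forall x\exists y\,x=y$. Each of the at most $m$ steps takes elementary time.
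\end{proof}

Let $\fA$ be a model of a normal-form sentence $\Phi$. A \emph{demand} of $a\in A$ is a pair $(a,i)$ such that $\fA\models\alpha_i[a]$. An \emph{$i$-witness} for $a$ is an element $b$ with $\fA\models\delta_i[a,b]$. A set \emph{fulfils} $(a,i)$ if it contains at least $n_i$ such witnesses. A set is \emph{self-sufficient} if it fulfils every demand of each of its elements. A non-empty self-sufficient set induces a model of $\Phi$.

A \emph{sparse path} is a sequence $a_1,\dots,a_\ell$ of distinct elements such that, for each $j<\ell$, some demand of $a_j$ has $a_{j+1}$ as a witness and has at most $2n-1$ witnesses in the whole sequence. For $n=1$, this says that $a_{j+1}$ is its only witness in the sequence.

\begin{lemma}\label{lem:sparse}
If $\Phi$ is forward and has $u$ unary predicates, then every sparse path in a model of $\Phi$ is a $c$-thread, where $c=2^u(4n-1)$.
\end{lemma}
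\begin{proof}
For $l\neq j+1$, call $a_l$ a \emph{rival} of $a_{j+1}$ if the two satisfy the same unary predicates and have the same edge type from $a_j$. Since $\Phi$ is forward, each rival other than $a_j$ is a witness for the demand used at step $j$. So $a_{j+1}$ has at most $2n-1$ rivals. In a finite digraph of out-degree at most $d$, every subgraph has a vertex of total degree at most $2d$, so the digraph is $(2d+1)$-colourable. We can therefore distinguish each element from its rivals using $4n-1$ colours. Combine these with the truth values of the unary predicates.
\end{proof}

\subsection{Selecting witnesses}

Fix a normal-form sentence $\Phi$, not necessarily forward, and a number $L\ge1$. Put
\[
f=(K+1)^{(2L+1)^L}.
\]
This subsection is devoted to the following lemma. When $Z$ is finite, it says that every element lies in a self-sufficient set of size at most $f$.

\begin{lemma}\label{lem:select}
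Let $Z$ be a self-sufficient set in a model of $\Phi$, containing no sparse path longer than $L$, and let $a\in Z$. There is a set $P$ of at most $f$ ultrafilters on $Z$, including the principal ultrafilter at $a$, with the following property. If $X\subseteq Z$ belongs to every member of $P$, then so does
\[
\{b\in Z: X\text{ fulfils every demand of }b\}.
\]
\end{lemma}

Let $S$ be the compact Hausdorff space of ultrafilters on $Z$. Its clopen sets are the sets $\widehat X=\{p\in S:X\in p\}$ for $X\subseteq Z$, and they form a base. We refer to members of $S$ as \emph{points}, and identify $a$ with its principal ultrafilter. A property holds for \emph{$p$-almost all} $b$ if the set of $b\in Z$ having it belongs to $p$.

We transfer our terminology to $S$. A pair $(p,i)$ is a \emph{demand} if $p$-almost all $b$ satisfy $\alpha_i$. A point $q$ is a \emph{witness} for it if, for each $X\in q$, $p$-almost all $b$ have an $i$-witness in $X$. A closed set $Y\subseteq S$ \emph{fulfils} it if, whenever $Y\subseteq\widehat X$, $p$-almost all $b$ have at least $n_i$ $i$-witnesses in $X$. Fulfilment is monotone in $Y$. The whole space fulfils every demand, and the empty set fulfils none. Sparse paths in $S$ are defined as before.

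\begin{lemma}\label{lem:ultra}
Let $Y\subseteq S$ be closed, and let $(p,i)$ be a demand.
\begin{enumerate}
\item[\textup{(i)}] The points having a demand not fulfilled by $Y$ form an open set. If every member of a chain of closed sets fulfils $(p,i)$, so does their intersection.
\item[\textup{(ii)}] If $Y$ fulfils $(p,i)$, then so does some subset of $Y$ consisting of at most $n_i$ witnesses for $(p,i)$.
\item[\textup{(iii)}] If $Y$ does not fulfil $(p,i)$, it contains fewer than $n_i$ witnesses for $(p,i)$.
\item[\textup{(iv)}] No sparse path in $S$ is longer than $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first set is a union of clopen sets, one for each index $i$ and each $X$ with $Y\subseteq\widehat X$. For the second statement, a clopen set containing the intersection contains a member of the chain, by compactness.

(ii) For $U\in p$ and $Y\subseteq\widehat X$, consider the set of tuples $(b,b_1,\dots,b_{n_i})$ in which $b\in U$ and the $b_j$ are distinct $i$-witnesses for $b$ in $X$. These sets are non-empty and downward directed, so some ultrafilter on $Z^{1+n_i}$ contains them all. Its first projection is $p$. Call the others $q_1,\dots,q_{n_i}$. Each $q_j$ lies in every clopen superset of $Y$, and hence in $Y$. If $X\in q_j$, almost all tuples have $b_j\in X$, so $p$-almost all $b$ have an $i$-witness in $X$. Thus $q_j$ is a witness. Likewise, if $X$ belongs to all the $q_j$, then $p$-almost all $b$ have $n_i$ distinct $i$-witnesses in $X$. So $\{q_1,\dots,q_{n_i}\}$ fulfils $(p,i)$.

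(iii) Suppose that $Y$ contains $n_i$ distinct witnesses and that $Y\subseteq\widehat X$. Choose pairwise disjoint subsets of $X$, one from each of these ultrafilters. Then $p$-almost all $b$ have an $i$-witness in each subset. Hence $Y$ fulfils $(p,i)$.

(iv) Let $p_1,\dots,p_\ell$ be sparse, using the demands $(p_j,i_j)$. Choose pairwise disjoint sets $X_j\in p_j$. Whenever $p_l$ is not a witness for $(p_j,i_j)$, shrink $X_l$ and $X_j$, within their ultrafilters, so that no element of $X_j$ has an $i_j$-witness in $X_l$. This is possible by the definition of a witness, also when $l=j$. Next, for $j=\ell-1,\dots,1$ in turn, shrink $X_j$ so that all its elements satisfy $\alpha_{i_j}$ and have an $i_j$-witness in $X_{j+1}$. Starting anywhere in $X_1$ and following these witnesses, we obtain a sparse path of length $\ell$ in $Z$.
\end{proof}

We first fulfil demands approximately. A \emph{partition} means a partition of $S$ into finitely many clopen sets, called \emph{cells}.

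\begin{lemma}\label{lem:approx}
For every partition, there is a set $W\subseteq S$, with $a\in W$ and $|W|\le f$, such that the union of the cells meeting $W$ fulfils every demand of every point of $W$.
\end{lemma}
\begin{proof}
We remove the points of $S$ in a carefully chosen order, and then answer each demand with the witnesses that are removed last.

\medskip\noindent\emph{The search.}
We run a transfinite process. Its state consists of a closed set $F\subseteq S$ and a finite stack $Y_1,\dots,Y_h$ of \emph{blocks}, with $Y_h$ on top. These are pairwise disjoint, non-empty, relatively clopen subsets of $F$, each contained in a cell. Call a point \emph{unvisited} if it lies in $F$ but in no block on the stack. We maintain two invariants.
\begin{description}
\item[(I1)] $F$ fulfils every demand of every unvisited point.
\item[(I2)] For $j<h$, each point of $Y_{j+1}$ has a demand with a witness in $Y_j$ and with fewer than $n$ witnesses in $F\setminus Y_j$.
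\end{description}
By (I2), we may start at a point of $Y_h$ and follow witnesses through $Y_{h-1},\dots,Y_1$. The result is a sparse path. Hence $h\le L$ at all times.

Initially $F=S$ and the stack is empty. We stop when $F=\emptyset$. If the stack is empty, we push a non-empty intersection of $F$ with a cell. Otherwise, let $O$ be the set of unvisited points having a demand not fulfilled by the closed set $F\setminus Y_h$. By Lemma~\ref{lem:ultra}(i), $O$ is relatively open in $F$.
\begin{itemize}
\item If $O\ne\emptyset$, push a non-empty subset of $O$ that is relatively clopen in $F$ and contained in a cell. Each of its points has a demand fulfilled by $F$ but not by $F\setminus Y_h$. So (I2) holds by Lemma~\ref{lem:ultra}(ii) and (iii).
\item If $O=\emptyset$, pop $Y_h$ and remove its points from $F$. Then (I1) holds because $O$ is empty, and (I2) is preserved because $F$ has only shrunk.
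\end{itemize}
At a limit stage, $F$ is the intersection of its earlier values, and the stack consists of the blocks that have been pushed but not popped. Any finitely many of these were on the stack together, so there are at most $L$ of them. They therefore form the bottom part of an earlier stack, and (I2) persists. Invariant (I1) persists by Lemma~\ref{lem:ultra}(i).

No point belongs to two different blocks, and each step pushes or pops a block. So the process stops, and the blocks then partition $S$. They form a forest, in which the parent of a block is the block beneath it on the stack. Each branch has at most $L$ blocks. The \emph{tree} of a block is the union of that block and its descendants. Order siblings by the time at which they were pushed, counting the roots as siblings. The tree of an earlier sibling is completely removed before a later sibling is pushed.

\medskip\noindent\emph{The last witnesses.}
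Let $(p,i)$ be a demand. It is fulfilled by $F$ at the start but not at the end. By Lemma~\ref{lem:ultra}(i), it first fails at a successor stage, when some pop replaces $F$ by a set $F'$. Use Lemma~\ref{lem:ultra}(ii) to choose a set $w(p,i)\subseteq F$ of at most $n_i$ witnesses that fulfils $(p,i)$. For each $q\in w(p,i)$ we have:
\begin{description}
\item[(W1)] $q$ is not removed before the block containing $p$ is pushed;
\item[(W2)] fewer than $n$ witnesses for $(p,i)$ are removed strictly later than $q$.
\end{description}
Indeed, $q$ is still present just before this pop. By (I1), $p$ is not unvisited after the pop, so its block has already been pushed. This gives (W1). Points removed later than $q$ lie in $F'$, so (W2) follows from Lemma~\ref{lem:ultra}(iii).

\medskip\noindent\emph{Fresh paths.}
For a sequence of points $p_1,\dots,p_\ell$, let $C_j$ be the union of the cells containing $p_1,\dots,p_j$. Call the sequence a \emph{fresh path} if $p_1=a$ and, for each $j<\ell$, there is a demand $(p_j,i_j)$ such that
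\[
C_j\text{ does not fulfil }(p_j,i_j)\qquad\text{and}\qquad p_{j+1}\in w(p_j,i_j)\setminus C_j .
\]
The points of a fresh path lie in different cells, and hence in different blocks. We bound its length.

Consider a segment of consecutive points of a fresh path, lying within the trees of a family of siblings. By (W1), the segment never moves to the tree of an earlier sibling. We claim that it meets at most $L$ of these trees. Form a subsequence by starting at the first point of the segment and, until its end is reached, jumping from $p_j$ to the last point of the segment that is a witness for $(p_j,i_j)$ and lies in the same tree as $p_{j+1}$. This subsequence meets every tree that the segment meets. Now count the witnesses for $(p_j,i_j)$ in the subsequence. Fewer than $n$ occur up to and including $p_j$, by Lemma~\ref{lem:ultra}(iii) applied to $C_j$. One is the target of the jump. Any others lie in later trees than $p_{j+1}$, so there are fewer than $n$ of them by (W2). The total is at most $2n-1$. The subsequence is therefore sparse, and the claim follows from Lemma~\ref{lem:ultra}(iv).

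Give leaves height $1$. We show by induction that a segment within the tree of a block $Y$ of height at most $h$ has length at most $(2L+1)^{h-1}$. The segment has at most one point in $Y$, which settles the case $h=1$. For $h>1$, deleting that point leaves at most two segments. By the claim, each splits into at most $L$ segments, each within the tree of one child of $Y$. So the length is at most $1+2L(2L+1)^{h-2}\le(2L+1)^{h-1}$. Applying the claim once more, to the roots, shows that every fresh path has length at most $L(2L+1)^{L-1}\le(2L+1)^L$.

Let $W$ be the set of endpoints of fresh paths. Each fresh path has at most $K$ extensions by one point, so $|W|\le f$. Take a fresh path ending at $p_\ell$, and a demand $(p_\ell,i)$. Either $C_\ell$ fulfils this demand, or every point of $w(p_\ell,i)$ lies in $C_\ell$ or extends the path. In both cases, the union of the cells meeting $W$ fulfils it.
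\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
For each partition, consider the tuples $(q_1,\dots,q_f)\in S^f$ with $q_1=a$ such that the union of the cells containing the $q_j$ fulfils all their demands. These tuples form a non-empty set, by Lemma~\ref{lem:approx}. The set is closed: there are finitely many ways of assigning cells to the coordinates, and for each of them the condition is closed by Lemma~\ref{lem:ultra}(i). Refining the partition can only shrink the set. By compactness, one tuple works for all partitions. Let $P$ be the set of its entries.

If $X$ belongs to every member of $P$, use the partition into $\widehat X$ and its complement. We find that $\widehat X$ fulfils every demand of every $p\in P$. Thus, for each $i$, either $p$-almost all $b$ falsify $\alpha_i$, or $p$-almost all $b$ have $n_i$ $i$-witnesses in $X$. This is the required property.
\end{proof}

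\subsection{Certificates}

We now describe models by labelled trees. The \emph{nodes} are the words over $[K]$. Partition $[K]$ into sets $U_1,\dots,U_k$ with $|U_i|=n_i$. The children $\nu u$ with $u\in U_i$ will serve as $i$-witnesses for the node $\nu$. The \emph{atomic type} of a pair is the set of atomic formulas in $x,y$ that it satisfies, over the signature of $\Phi$ and equality. Let $\Theta$ be the finite set of atomic types. A \emph{label} consists of maps
\[
\rho_u:[f]\to[f]\quad(u\in[K]),\qquad e:[f]\to\Theta,\qquad e_{uv}:[f]^2\to\Theta\quad(1\le u<v\le K).
\]
Suppose that every node has a label, whose components we indicate by a superscript. If $\mu$ extends $\nu$, define the \emph{colour of $\mu$ at $\nu$} by
\[
\col_\nu(\nu)=1,\qquad \col_\nu(\mu)=\rho^\nu_u(\col_{\nu u}(\mu))\quad\text{if $\mu$ extends $\nu u$}.
\]
If $\mu$ extends or equals $\nu$, assign to $(\nu,\mu)$ the type $e^\nu(\col_\nu(\mu))$. If $\mu$ extends $\nu u$ and $\mu'$ extends $\nu v$, with $u<v$, assign to $(\mu,\mu')$ the type $e^\nu_{uv}(\col_{\nu u}(\mu),\col_{\nu v}(\mu'))$. Each pair of nodes receives a type in exactly one order.

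This defines a structure $\fT$ on the nodes, with an additional binary predicate $\approx$. Facts about a single node $\nu$ are read from the atoms in $x$ of the type assigned to $(\nu,\nu)$. Binary facts about two distinct nodes, in both directions, are read from the type assigned to that pair. The atom $x=y$ is read as $x\approx y$. The labelling is a \emph{certificate of width $f$} if the following hold in $\fT$, with $\approx$ in place of equality.
\begin{description}
\item[(C1)] The relation $\approx$ is a congruence, and $\forall\bar x\,\theta$ is true.
\item[(C2)] If $\nu$ satisfies $\alpha_i$, then the nodes $\nu u$ with $u\in U_i$ are pairwise inequivalent $i$-witnesses for $\nu$.
\end{description}

\begin{lemma}\label{lem:sound}
If $\Phi$ has a certificate, it is satisfiable. Given $\Phi$ and $f$, we can decide in elementary time whether $\Phi$ has a certificate of width $f$.
\end{lemma}
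\begin{proof}
The quotient $\fT/{\approx}$ is a model of $\Phi$. There are finitely many labels, so a labelling is a finite tuple of sets of nodes. The statement $\col_\nu(\mu)=\gamma$ is expressible in monadic second-order logic. It says that $\nu\in X_\gamma$ for all sets $X_1,\dots,X_f$ such that $\mu\in X_1$ and such that $\kappa u\in X_\beta$ always implies $\kappa\in X_{\rho^\kappa_u(\beta)}$. Hence the relations of $\fT$, and the existence of a certificate, are also expressible. Now apply Rabin's theorem. The sentence has elementary size, and its number of quantifier alternations is bounded independently of $\Phi$ and $f$. So the usual translation into tree automata takes elementary time.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Phi$ has a model with no sparse path longer than $L$, then it has a certificate of width $f$.
\end{lemma}
\begin{proof}
Let $\fM$ be an $\aleph_1$-saturated elementary extension of the model. It too has no sparse path of length $L+1$, since this is a first-order property.

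A \emph{seed} is a triple $(a,Z,P)$, where $Z\subseteq M$ is countable and self-sufficient, $a\in Z$, and $P$ is as in Lemma~\ref{lem:select}. If $Y$ is self-sufficient and $a\in Y$, then there is a seed $(a,Z,P)$ with $Z\subseteq Y$: obtain $Z$ by closing $\{a\}$ under a choice of witnesses in $Y$.

Let $(a,Z,P)$ be a seed and let $B\subseteq M$ be countable. For $p\in P$, let $p|B$ be the set of formulas $\xi(y)$, with parameters in $B$, satisfied by $p$-almost all elements of $Z$. This is a complete type over $B$, usually called the average type of $p$. Let $Y(P,B)$ be the set of elements of $M$ realizing $p|B$ for some $p\in P$. It contains $a$.

We claim that $Y(P,B)$ is self-sufficient. Put $\Sigma=\bigcap_{p\in P}p|B$. This set is closed under conjunction. Since $P$ is finite, $Y(P,B)$ is exactly the set of elements satisfying $\Sigma$. For $\xi\in\Sigma$, apply Lemma~\ref{lem:select} to the set of elements of $Z$ satisfying $\xi$. It shows that, for each $i$, the formula
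\[
\alpha_i(y)\to\exists_{\ge n_i}y'\big(\delta_i(y,y')\wedge\xi(y')\big)
\]
also belongs to $\Sigma$. So if $b\in Y(P,B)$ satisfies $\alpha_i$, every finite part of $\Sigma$ is satisfied by $n_i$ distinct $i$-witnesses for $b$. By saturation, so is the whole of $\Sigma$. This proves the claim.

Fix a depth $d$. We assign a seed $(a_\nu,Z_\nu,P_\nu)$ to each node of depth at most $d$, traversing the tree depth-first from left to right. The root receives any seed. On first visiting $\nu$, whose seed has already been chosen, put
\[
B_\nu=\text{the union of all the sets $Z_\mu$ chosen so far},\qquad Y_\nu=Y(P_\nu,B_\nu).
\]
If $\nu$ has depth less than $d$, choose elements $a_{\nu u}\in Y_\nu$ for $u\in[K]$. Do this so that, whenever $a_\nu$ satisfies $\alpha_i$, the elements with $u\in U_i$ are distinct $i$-witnesses for $a_\nu$. Extend them to seeds with $Z_{\nu u}\subseteq Y_\nu$. Only when \emph{all} $K$ seeds have been chosen do we traverse the subtrees of $\nu1,\dots,\nu K$, in that order.

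We have $Y_{\nu u}\subseteq Y_\nu$. Indeed, every formula common to the types $p|B_\nu$, for $p\in P_\nu$, holds throughout $Z_{\nu u}$ and has its parameters in $B_\nu\subseteq B_{\nu u}$. It therefore belongs to $q|B_{\nu u}$ for every $q\in P_{\nu u}$. Consequently $a_\mu\in Y_\nu$ whenever $\mu$ extends $\nu$.

Number the distinct types $p|B_\nu$, for $p\in P_\nu$, from $[f]$, giving the type of $a_\nu$ the number $1$. The \emph{colour at $\nu$} of an element of $Y_\nu$ is the number of its type. We define the label of $\nu$ as follows, filling unused entries arbitrarily.
\begin{itemize}
\item The map $\rho_u^\nu$ records restriction of types from $B_{\nu u}$ to $B_\nu$. By induction, $\col_\nu(\mu)$ is then the colour of $a_\mu$ at $\nu$.
\item Since $a_\nu\in B_\nu$, the colour at $\nu$ of $b\in Y_\nu$ determines the atomic type of $(a_\nu,b)$. This defines $e^\nu$.
\item Let $u<v$, let $\mu$ extend $\nu u$, and let $\mu'$ extend $\nu v$. Fix an ultrafilter $q\in P_{\nu v}$ for each colour at $\nu v$, and take the one for the colour of $a_{\mu'}$. By the order of traversal, $a_\mu\in B_{\nu v}$. So the atomic type of $(a_\mu,a_{\mu'})$ is that of $(a_\mu,b)$ for $q$-almost all $b\in Z_{\nu v}$. But $Z_{\nu v}\subseteq B_{\nu u}$, because the seeds of the children were chosen together. So, for every $b\in Z_{\nu v}$, the atomic type of $(a_\mu,b)$ is determined by the colour of $a_\mu$ at $\nu u$. Hence the two colours determine the atomic type of $(a_\mu,a_{\mu'})$. This defines $e^\nu_{uv}$.
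\end{itemize}
On the nodes of depth at most $d$, the map $\nu\mapsto a_\nu$ now preserves and reflects all predicates, and $\nu\approx\mu$ holds exactly when $a_\nu=a_\mu$. So (C1) holds on these nodes, and (C2) holds for the nodes of depth less than $d$.

For each $d$ there are finitely many labellings with this property, and the property is preserved by restriction to smaller depths, since (C1) is universal. By K\"onig's lemma, some labelling of the whole tree has the property for every $d$. Each instance of (C1) or (C2) involves only finitely many nodes, so this labelling is a certificate.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $\Phi$ be in normal form, and let $\fA\models\Phi$ have no sparse path longer than $L$. Put $f=(K+1)^{(2L+1)^L}$. Then $\Phi$ has a certificate of width $f$. If $\fA$ is finite, it has a substructure of size at most $f$ satisfying $\Phi$.

Hence, given $\Phi$ and a bound $L$ on the lengths of sparse paths in its models, both satisfiability and finite satisfiability of $\Phi$ can be decided in time elementary in $|\Phi|$, $K$ and $L$.
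\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{lem:complete}. For the second, apply Lemma~\ref{lem:select} with $Z=A$. All ultrafilters are principal, so $P$ may be regarded as a subset of $A$. Taking $X=P$ shows that it is self-sufficient. The decision procedures are Lemma~\ref{lem:sound} and a search through the structures of size at most $f$.
\end{proof}

\begin{theorem}\label{th:tame}
If $T$ is tame, then $\Sat(T)$ and $\FinSat(T)$ are decidable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nf}, it suffices to test a forward sentence $\Phi$ whose models have the $\sigma$-reducts of models of $T$. Take $c$ from Lemma~\ref{lem:sparse}. Search for an $L\ge1$ such that no model of $T$ with exactly $L+1$ elements can be enumerated as a $c$-thread. The search ends because $T$ is tame. As $T$ is preserved under substructures, no model of $T$ contains a $c$-thread longer than $L$. So $L$ bounds the sparse paths in models of $\Phi$, and Theorem~\ref{th:criterion} applies.
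\end{proof}

\subsection{One transitive relation}

Let $\sigma=\{\ft\}$, and let $\mathrm{Tr}$ be the constraint stating that $\ft$ is transitive.

\begin{lemma}\label{lem:trans}
In a model of $\mathrm{Tr}$, every $c$-thread has length at most $(2c+1)\big((2c)^{2c+1}+1\big)$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_\ell$ be a $c$-thread, suitably coloured. Call a position $j<\ell$ \emph{positive} if $\ft[a_j,a_{j+1}]$ holds, and \emph{negative} otherwise. The \emph{mark} of $j$ consists of this sign and the colour of $a_{j+1}$. There are $2c$ marks. Suppose $l\neq j+1$ and $a_l$ has the colour of $a_{j+1}$. By the definition of a thread, $\ft[a_j,a_l]$ fails if $j$ is positive and holds if $j$ is negative.

First, if $j\ne j'$ have the same mark, then $\ft[a_j,a_{j'}]$ fails. For suppose that it holds. If the mark is positive, transitivity gives $\ft[a_j,a_{j'+1}]$, which is impossible. If it is negative, then $\ft[a_{j'},a_{j+1}]$ holds, and transitivity gives $\ft[a_j,a_{j+1}]$, which is again impossible.

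If $\ell$ exceeds the stated bound, there are two disjoint runs of positions, $j,\dots,j+2c$ and $j',\dots,j'+2c$, with the same sequence of marks. Put $j_0=j$, and choose $j_{i+1}\in\{j+i+1,\,j'+i+1\}$ for $i<2c$ as follows. Stay in the same run as $j_i$ if $j_i$ is positive, and switch to the other run if it is negative. In both cases $\ft[a_{j_i},a_{j_{i+1}}]$ holds. Two of the $2c+1$ distinct positions $j_0,\dots,j_{2c}$ have the same mark. By transitivity, this contradicts the preceding paragraph.
\end{proof}

\begin{theorem}\label{th:trans}
The problems $\Sat(\mathrm{Tr})$ and $\FinSat(\mathrm{Tr})$ are decidable. If the number of variables of the fluted sentence is bounded, they are decidable in elementary time.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:nf}, \ref{lem:sparse} and~\ref{lem:trans} with Theorem~\ref{th:criterion}.
\end{proof}

The bound on the number of variables is needed for elementary time~\cite{PHST}. The constraint $\psi$ may make $\ft$ an equivalence, a linear order, a forest order, an interval order, or a partial order of given width. Using auxiliary linear orders, it may bound the dimension of $\ft$. It may also be the negation of a query. So entailment and finite entailment of existential sentences about $\ft$ and unary predicates, with negation and inequality allowed, are decidable as well. Over finite structures, the constraint need not even be first-order.

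\begin{corollary}
Let $\mathcal K$ be any decidable class of finite transitive structures $(A,\ft)$ that is closed under isomorphism and substructures. It is decidable whether an $\FLC$-sentence has a model whose $\ft$-reduct lies in $\mathcal K$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:nf} preserves $\ft$-reducts, and Theorem~\ref{th:criterion} provides a substructure. So if there is such a model, there is one of computably bounded size.
\end{proof}

\section{Fluted logic with wild constraints}\label{sec:undec}

We turn to the converse. Once a successor relation is available, we use the classical device of encoding a computation on pairs of elements (see~\cite{BGG}, and~\cite{M26a} for a recent use in modal logic).

\begin{theorem}\label{th:wild}
If $T$ is wild, then $\Sat(T)$ and $\FinSat(T)$ are undecidable. This holds for a fixed constraint $\psi$, with $\phi$ ranging over $\FL^2$-sentences all of whose binary predicates are distinguished.
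\end{theorem}
\begin{proof}
Choose $c$ such that models of $T$ contain arbitrarily long $c$-threads. For every $\ell$, there is then a $c$-coloured model of $T$ on $\{0,\dots,\ell\}$ in which the colouring makes $0,\dots,\ell$ a thread. There are finitely many of these for each $\ell$, and they are closed under taking initial segments. K\"onig's lemma gives a $c$-coloured model $\fN$ of $T$ on $\N$ in which $j+1$ is the only element with its colour and its edge type from $j$.

All predicates introduced below are fresh. For $\tau\subseteq\sigma$, let $\tau(x,y)$ be the quantifier-free formula saying that $(x,y)$ has edge type $\tau$. Take unary predicates $C_\gamma$ and $M_{\tau,\gamma}$, for $\gamma\in[c]$, and abbreviate
\[
s(x,y):=\bigvee_{\tau,\gamma}\big(M_{\tau,\gamma}(x)\wedge\tau(x,y)\wedge C_\gamma(y)\big),
\qquad
\last(x):=\bigwedge_{\tau,\gamma}\neg M_{\tau,\gamma}(x).
\]
In $\fN$, or in an initial segment of it, let $C_\gamma$ mark the colour $\gamma$. Let $M_{\tau,\gamma}$ hold of $j$ if $j+1$ is present, has colour $\gamma$, and has edge type $\tau$ from $j$. Then $s$ is exactly the successor relation.

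Fix a deterministic Turing machine with an undecidable halting problem, working on cells $0,1,2,\dots$ and starting at cell $1$. Cell $0$ holds a marker $\#$ and is never visited. A \emph{content} is a tape symbol, together with a state if the head is present. We assume that the machine halts by remaining forever at cell $1$ with a special content $\mathsf h$, which occurs in no other circumstances. Let $\Delta(g_1,g_2,g_3)$ be the next content of the middle one of three adjacent cells. Write $\square$ for the blank.

Take binary predicates $Q_g$ and unary predicates $I_g$, one for each content $g$. We read $Q_g(x,y)$ as ``at time $x$, cell $y$ contains $g$''. Take also unary predicates $\first$ and $H$, and a binary predicate $<$. The constraint $\psi$ says that exactly one $Q_g$ holds of each pair, that $<$ is a strict partial order containing $s$, and that the following hold universally:
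\begin{align*}
&\first(x)\wedge I_g(y)\to Q_g(x,y),\qquad \first(y)\to Q_\#(x,y),\qquad \last(y)\to Q_\square(x,y),\\
&s(x,x')\wedge s(y_1,y_2)\wedge s(y_2,y_3)\wedge\textstyle\bigwedge_{i=1}^3Q_{g_i}(x,y_i)\to Q_{\Delta(g_1,g_2,g_3)}(x',y_2),\\
&\first(y)\wedge s(y,y')\to\big(H(x)\leftrightarrow Q_{\mathsf h}(x,y')\big).
\end{align*}
Let the initial configuration on input $w$ be $g_0\cdots g_e$ followed by blanks, where $e\ge2$ and $g_e=\square$. Using unary predicates $N_0,\dots,N_e$, let $\phi_w$ be the conjunction of the following $\FL^2$-sentences, for all $\tau$, $\gamma$, $j\le e$ and $j'<e$:
\begin{align*}
&\forall x\big(M_{\tau,\gamma}(x)\to\exists y(\tau(x,y)\wedge C_\gamma(y))\big),\qquad \exists x\big(\first(x)\wedge N_0(x)\big),\\
&\forall x\big(N_j(x)\to I_{g_j}(x)\big),\qquad \forall x\big(N_{j'}(x)\to\neg\last(x)\big),\\
&\forall x\big(N_j(x)\wedge M_{\tau,\gamma}(x)\to\forall y(\tau(x,y)\wedge C_\gamma(y)\to N_{\min(j+1,e)}(y))\big).
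\end{align*}
Every model of $\psi\wedge\phi_w$ contains an $s$-path $b_0,b_1,\dots$ that starts at an element satisfying $\first\wedge N_0$ and continues until an element satisfies $\last$, if one ever does. Consider the table whose $(t,j)$-entry is the content $g$ with $Q_g[b_t,b_j]$. Its row $0$ is the initial configuration, its column $0$ contains $\#$, and its interior entries obey $\Delta$.

We claim that $T\wedge\psi\wedge\phi_w\wedge\forall x(\neg\last(x)\wedge\neg H(x))$ is satisfiable if and only if the machine does not halt on $w$. In any model, the path is infinite, so the table is the computation on $w$. As $H$ is empty, that computation never halts. Conversely, a non-halting computation gives an expansion of $\fN$ to a model, with $<$ the usual order, $\first$ true only at $0$, and $N_{\min(j,e)}$ and $I_{g_{\min(j,e)}}$ marking the element $j$.

Next, $T\wedge\psi\wedge\phi_w\wedge\forall x(\last(x)\to H(x))$ has a finite model if and only if the machine halts on $w$. If it halts at time $t$, expand the initial segment $\{0,\dots,t+e+1\}$ of $\fN$ in the same way. Conversely, in a finite model the path ends at some $b_\ell$, because it increases in $<$. Moreover $\ell\ge e$, and column $\ell$ is blank. The table agrees with the computation unless the head moves onto cell $\ell$, in which case the head disappears from all later rows. Since $H$ holds of $b_\ell$, the $(\ell,1)$-entry is $\mathsf h$. So the head has not disappeared, and the machine halts.
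\end{proof}

None of the three features of Theorem~\ref{th:trans}, namely transitivity, a single relation and the forward direction, can simply be dropped.

\begin{corollary}
Both problems are undecidable if the distinguished relations are one unconstrained relation; or two equivalence relations; or two linear orders; or a partial order and its converse.
\end{corollary}
\begin{proof}
In each case we define relations on $[\ell]$ so that some Boolean combination of them holds of distinct $j,l$ exactly when $|j-l|=1$. Colouring modulo $3$ then gives a thread. The first case is immediate. For the second, use the classes $\{1,2\},\{3,4\},\dots$ and $\{1\},\{2,3\},\{4,5\},\dots$. For the third, take the pairs on which the orders $2,1,4,3,\dots$ and $1,3,2,5,4,\dots$ disagree. For the fourth, use comparability in the fence $1\prec2\succ3\prec4\succ\cdots$.
\end{proof}

The dichotomy also covers logics that can look in both directions. Let $T^{\leftrightarrow}$ be obtained from $T$ by adding, for each $r\in\sigma$, a new distinguished predicate $r^-$ and an axiom making it the converse of $r$.

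\begin{corollary}\label{cor:c2}
Modify $\Sat(T)$ and $\FinSat(T)$ by letting $\phi$ be any two-variable sentence with equality and counting whose predicates are unary or distinguished. The resulting problems are both decidable if $T^{\leftrightarrow}$ is tame, and both undecidable otherwise.
\end{corollary}
\begin{proof}
Name the atoms $r(x,x)$ by unary predicates defined in $\psi$. Then name the quantified subformulas of $\phi$ by unary predicates, working outwards. Each definition has the form $\forall x(p(x)\leftrightarrow\exists_{\ge l}y\,\chi)$ with $\chi$ quantifier-free. It becomes fluted when we replace $r(y,x)$ by $r^-(x,y)$ and split into cases on the unary predicates true of $x$. Now apply Theorem~\ref{th:tame} to $T^{\leftrightarrow}$. For the converse, apply Theorem~\ref{th:wild} to $T^{\leftrightarrow}$ and replace each $r^-$ by its definition.
\end{proof}

\section{Conclusions}

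We have classified the constraints $T$ under which the fluted fragment is decidable in the presence of arbitrary further universal constraints. Satisfiability and finite satisfiability have the same boundary, and neither equality, counting nor the number of fluted variables affects it. A single transitive relation lies on the decidable side because it cannot define a successor on long paths.

The classification concerns the problem with the additional constraint $\psi$. A wild $T$ may well be decidable without it, as the unconstrained fluted fragment shows. We also make no claim that tameness can be recognized algorithmically.

Two questions remain. Our upper bounds are far from the known lower bounds, and the exact complexity of $\Sat(\mathrm{Tr})$ with a fixed number of fluted variables is open. Secondly, the restriction of constraints to unary and binary predicates is used only in the construction of certificates. The dichotomy for finite satisfiability therefore holds when $T$ and $\psi$ have auxiliary predicates of any arity that do not occur in $\phi$. We do not know whether the same is true of satisfiability.

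\begin{thebibliography}{99}

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{CK} C.~C.~Chang and H.~J.~Keisler. \emph{Model Theory}. North-Holland, 3rd edition, 1990.

\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{ES} N.~Elad and S.~Shoham. Decidability results for fragments of first-order logic via a symbolic model property. arXiv:2605.05840, 2026.

\bibitem{FLOR} T.~Feller, T.~S.~Lyon, P.~Ostropolski-Nalewaja and S.~Rudolph. Decidability of querying first-order theories via countermodels of finite width. arXiv:2304.06348, 2023.

\bibitem{Fine} K.~Fine. Logics containing K4. Part II. \emph{Journal of Symbolic Logic}, 50, 1985.

\bibitem{Hem} E.~Hemaspaandra. The price of universality. \emph{Notre Dame Journal of Formal Logic}, 37, 1996.

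\bibitem{KMPT} E.~Kiero\'nski, J.~Michaliszyn, I.~Pratt-Hartmann and L.~Tendera. Two-variable first-order logic with equivalence closure. \emph{SIAM Journal on Computing}, 43, 2014.

\bibitem{KO} E.~Kiero\'nski and M.~Otto. Small substructures and decidability issues for first-order logic with two variables. \emph{Journal of Symbolic Logic}, 77, 2012.

\bibitem{M26a} J.~Michaliszyn. Decidability of elementary modal logics is undecidable. arXiv:2611.11199, 2026.

\bibitem{M26b} J.~Michaliszyn. Satisfiability in two-variable logic with transitivity and transitive closure. arXiv:2612.26503, 2026.

\bibitem{MO} J.~Michaliszyn and J.~Otop. Elementary modal logics over transitive structures. In \emph{CSL 2013}, LIPIcs 23, pages 563--577.

\bibitem{MOK} J.~Michaliszyn, J.~Otop and E.~Kiero\'nski. On the decidability of elementary modal logics. \emph{ACM Transactions on Computational Logic}, 17, 2015.

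\bibitem{PH18} I.~Pratt-Hartmann. The finite satisfiability problem for two-variable, first-order logic with one transitive relation is decidable. \emph{Mathematical Logic Quarterly}, 64, 2018.

\bibitem{PH21} I.~Pratt-Hartmann. Fluted logic with counting. In \emph{ICALP 2021}, LIPIcs 198, article 141.

\bibitem{PHST} I.~Pratt-Hartmann, W.~Szwast and L.~Tendera. The fluted fragment revisited. \emph{Journal of Symbolic Logic}, 84, 2019.

\bibitem{PHT19} I.~Pratt-Hartmann and L.~Tendera. The fluted fragment with transitivity. In \emph{MFCS 2019}, LIPIcs 138, article 18. Extended version: arXiv:1906.09131.

\bibitem{PHT22} I.~Pratt-Hartmann and L.~Tendera. The fluted fragment with transitive relations. \emph{Annals of Pure and Applied Logic}, 173, 2022.

\bibitem{PHT23} I.~Pratt-Hartmann and L.~Tendera. Adding transitivity and counting to the fluted fragment. In \emph{CSL 2023}, LIPIcs 252, article 32.

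\bibitem{Purdy} W.~C.~Purdy. Fluted formulas and the limits of decidability. \emph{Journal of Symbolic Logic}, 61, 1996.

\bibitem{Quine} W.~V.~Quine. On the limits of decision. In \emph{Proceedings of the 14th International Congress of Philosophy}, volume III, 1969.

\bibitem{Rabin} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Transactions of the American Mathematical Society}, 141, 1969.

\end{thebibliography}

\end{document}
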